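# Matrix factorizations as A∞-deformations of cyclotomic KLR algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackaay and Yonezawa identified the additive category generated by $\mathfrak{sl}_N$-web matrix factorizations with the projective modules over a cyclotomic KLR algebra. We strengthen their results in three ways. We prove that their 2-functor is full and find its kernel. We extend their equivalence from webs to all matrix factorizations of the potential, replacing the KLR algebra by an $A_\infty$-deformation. Finally, we determine in every weight the exact order at which this deformation becomes nontrivial: it is $4$, $6$ or $\infty$, according as the boundary has at least three, two or no nontrivial colours.

## 1. Setting and results

We work over $\mathbb C$. Fix $N\ge2$ and $m\ge d\ge2$. A *composition* is a vector $k\in\mathbb N^m$ with sum $d$. It is *bounded* if all $k_i\le N$. Divide the degree-two variables $x_1,\dots,x_d$ into consecutive alphabets $X_i$ of sizes $k_i$, and let $S^k$ be the ring of polynomials symmetric in each $X_i$.

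Put $w=\sum_i x_i^{N+1}/(N+1)$. Since $\partial w/\partial e_j(X_i)=\pm h_{N+1-j}(X_i)$, the Jacobian ideal and Jacobian ring of $w\in S^k$ are
$$J_k=\big(h_s(X_i):s>N-k_i\big),\qquad \mathrm{Jac}_k=S^k/J_k=\bigotimes_iH^*(\mathrm{Gr}(k_i,N)).$$

Let $\mathrm{MF}(k,l)$ be the $\mathbb Z/2$-graded dg category of finite-rank matrix factorizations of
$$W=w\otimes1-1\otimes w\in S^k\otimes S^l.$$

A *rung* is the ring $S^{(\dots,a-j,j,b,\dots)}$, viewed in either direction as a bimodule between $S^{(\dots,a,b,\dots)}$ and $S^{(\dots,a-j,b+j,\dots)}$. Under tensor products, sums, summands and grading shifts, the rungs generate the 2-category $\mathcal S$ of singular Soergel bimodules. Hom spaces always include morphisms of all degrees.

Each bimodule $C\in\mathcal S(k,l)$ has a stabilization $\widehat C\in\mathrm{MF}(k,l)$. For a ladder web this is its Khovanov–Rozansky–Wu–Yonezawa factorization [We; RW, §4.4]. It has an internal grading in which the differential has degree $N+1$. The *dg web category* $\mathcal W(k,l)$ is the full dg subcategory on the homotopy summands of sums of shifts of the $\widehat C$.

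Let $\mathcal U$ be categorified quantum $\mathfrak{sl}_m$. We define $\Gamma$ as the Khovanov–Lauda 2-functor $\mathcal U\to\mathcal S$ followed by stabilization. Up to sign and shift conventions, this is the 2-functor of [MY].

When $d=N\ell$, put $l_0=(N^\ell,0,\dots,0)$ and $\Lambda=N\omega_\ell$, and abbreviate $\mathcal W(k)=\mathcal W(k,l_0)$. Let $R_\Lambda(k)$ be the weight-$k$ summand of the cyclotomic KLR algebra.

### Previous results

**Theorem (Mackaay–Yonezawa [MY]).** *The graded homotopy category of $\mathcal W(k)$ is equivalent to the category of finite-dimensional graded projective $R_\Lambda(k)$-modules.*

Later work on the additive theory includes the foam 2-categories of Queffelec–Rose [QR1], the 2-functor from foams to matrix factorizations of Rose–Wedrich [RW], Tubbenhauer's cellular bases [Tub], and the comparison of link homologies by Mackaay–Webster [MW]. In 2026, Khovanov–Robert–Wagner [KRW] identified braid-like foams, with no bound $N$, with singular Bott–Samelson bimodules.

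At the dg level, the best results I know concern $N=2$. Ballinger [Ba] used matrix factorizations to study higher differentials on Khovanov homology. Kotelskiy–Watson–Zibrowius [KWZ] defined an $A_\infty$-enhancement of Bar-Natan's category and computed it for four boundary points; see also Mejía-Gómez [MG].

### New results

The first theorem applies to every $d$ and every pair of boundaries.

**Theorem A.** *Let $\mathcal J\subset\mathcal S$ be the 2-ideal generated by the ideals $J_k\subset\mathrm{End}(S^k)$. Stabilization induces isomorphisms*
$$\mathrm{Hom}_{\mathcal S/\mathcal J}(C,C')\xrightarrow{\ \sim\ }H^*\mathrm{Hom}(\widehat C,\widehat{C'}).$$
*In particular, the right side is even.*

*If $m>d$, then $\Gamma$ is surjective on all spaces of 2-morphisms. Its kernel is generated by the identities of the weights that are not compositions and by the polynomials in bubbles that vanish in $\mathrm{Jac}_k$.*

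The second theorem extends the Mackaay–Yonezawa equivalence from webs to all matrix factorizations.

**Theorem B.** *Let $d=N\ell$ and let $k$ be bounded. The algebra $R_\Lambda(k)$ has a minimal $\mathbb Z/2$-graded $A_\infty$-structure $R^\infty_\Lambda(k)$ in which $\mu_2$ is the KLR product, $\mu_n=0$ for odd $n$, and $\mu_n$ has internal degree $-(n-2)(N+1)$. It has the following properties.*

1. *$\mathrm{Perf}\,R^\infty_\Lambda(k)$ is quasi-equivalent to the idempotent completion of the whole category $\mathrm{MF}(k,l_0)$. On summands of free modules, this induces the Mackaay–Yonezawa equivalence.*
2. *$R^\infty_\Lambda(k)$ is smooth and proper.*
3. *As an $\mathfrak{sl}_m$-module, $\bigoplus_kHH_*(R^\infty_\Lambda(k))\cong\bigwedge^d(\mathbb C^m\otimes\mathbb C^N)$.*

The deformed algebras thus recover the entire skew Howe module. The theorem of [MY] categorifies only its summand $V_\Lambda$.

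Let $\mathcal A$ be a dg or $A_\infty$-category with even cohomology. Define $\operatorname{ord}\mathcal A$ to be the least $n$ such that no minimal model has $\mu_3=\dots=\mu_n=0$, and to be $\infty$ if there is no such $n$.

Let $r(k)$ be the number of entries of $k$ other than $0$ and $N$. If $N\mid d$ and $k$ is bounded, then $r(k)\ne1$.

**Theorem C.** *For all $N$, $\ell$ and bounded $k$,*
$$\operatorname{ord}R^\infty_\Lambda(k)=\operatorname{ord}\mathcal W(k)=\begin{cases}\infty,&r(k)=0,\\ 6,&r(k)=2,\\ 4,&r(k)\ge3.\end{cases}$$
*The dg web category is formal, so that the Mackaay–Yonezawa equivalence lifts to the dg level without deforming $R_\Lambda(k)$, if and only if $r(k)=0$.*

By contrast, the symplectic model of the arc algebra is formal [AS].

To my knowledge these theorems are new, except that the case $N=2$, $r=4$ of Theorem C is closely related to the computation in [KWZ]. Theorem A is the matrix factorization counterpart of the foam results above, and its proof uses the annular reduction of Queffelec–Rose [QR2]. Theorem B combines [MY] with Dyckerhoff's generation theorem. Most of the work goes into Theorem C. We do not give closed formulas for all the $\mu_n$ in KLR generators.

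## 2. Preliminaries

We use the standard theory of minimal models, twisted complexes and dg Morita equivalence [Ke, Se], together with the following facts.

**(F1)** [Ei, Or] Taking cokernels identifies the homotopy category of matrix factorizations of $W\in P$ with the singularity category of $P/(W)$. Stabilization is the inverse equivalence. If $W$ lies in an ideal generated by a regular sequence, the quotient by that ideal is stabilized by the Koszul factorization. The partial derivatives of $W$ act null-homotopically on every factorization.

**(F2)** [KL, MSV] In $\mathcal U$, the generators $E_i,F_i$ are biadjoint up to shift, and the relations of quantum $\mathfrak{sl}_m$ lift to isomorphisms of direct sums. The endomorphisms of identity 1-morphisms are generated by bubbles. The 2-functor $\mathcal U\to\mathcal S$ sends $E_i,F_i$ to the rungs with $j=1$ and kills weights that are not compositions. Every rung is a summand of a power of $E_i$ or $F_i$, up to shift. Up to sign, the $i$-coloured bubbles go to the coefficients of
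$$\Big(\prod_{x\in X_i}(1+xt)\Big/\prod_{x\in X_{i+1}}(1+xt)\Big)^{\pm1}.$$

**(F3)** [Dy] For an isolated hypersurface singularity, the stabilized residue field split-generates the dg category of matrix factorizations. This category is smooth and proper, and its Hochschild homology has the dimension of the Jacobian ring.

For bounded $k,l$, the origin is the only critical point of $W$. By (F1), localizing there does not change morphism cohomology, so (F3) applies to $\mathrm{MF}(k,l)$.

**(F4)** [BK] The number of indecomposable graded projective $R_\Lambda(k)$-modules up to shift is the dimension of the weight-$k$ space of $V_\Lambda$. By skew Howe duality, this equals $\dim(\bigotimes_i\bigwedge^{k_i}\mathbb C^N)^{SL_N}$.

Bimodules in $\mathcal S$ are free of finite rank on each side, and the left and right actions of $w$ on them agree. Tensoring with them on either side therefore gives dg functors on matrix factorizations and exact functors on singularity categories. These functors commute with stabilization.

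### The staircase web

For bounded $k,l$, let $c$ be their coarsest common refinement. We call the bimodule $S=S^c\in\mathcal S(k,l)$ the *staircase*.

The multiplication map $P=S^k\otimes S^l\to S$ is surjective. Indeed, its image contains the power sums in $x_1,\dots,x_s$ whenever $s$ is a partial sum of $k$ or $l$, and differences of these generate $S$.

Both rings are positively graded polynomial rings. We may therefore choose homogeneous coordinates with
$$S=\mathbb C[y_1,\dots,y_d],\qquad P=S[\chi_1,\dots,\chi_d],\qquad W=\sum_{\alpha\ne0}W_\alpha\chi^\alpha\quad(W_\alpha\in S),\tag{1}$$
where $(\chi)$ is the kernel of $P\to S$.

Let $f_i$ be the coefficient of $\chi_i$ in $W$, and put $A=S/(f_1,\dots,f_d)$. Then $A=(\mathrm{Jac}_k\otimes\mathrm{Jac}_l)\otimes_PS$ is nonzero and finite-dimensional. Hence $f_1,\dots,f_d$ is a regular sequence.

Introduce auxiliary variables $\zeta_i$ and write $W(\chi)-W(\zeta)=\sum_i(\chi_i-\zeta_i)g_i(\chi,\zeta)$. Let $\iota_i,\eta_i$ be contraction and exterior multiplication on $\bigwedge\mathbb C^d$, and set
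$$D_\zeta=\sum_i\big((\chi_i-\zeta_i)\iota_i+g_i(\chi,\zeta)\eta_i\big),\qquad D_\zeta^2=W(\chi)-W(\zeta).\tag{2}$$
By (F1), $\widehat S=(P\otimes\bigwedge\mathbb C^d,D_0)$.

We have $[D_0,\eta_i]=\chi_i$ and $[D_0,\iota_i]=g_i(\chi,0)\equiv f_i\pmod\chi$. So, as a complex, $\mathrm{End}(\widehat S)$ is the Koszul complex of a regular sequence. Multiplication by elements of $S$ therefore induces an isomorphism
$$A\xrightarrow{\sim}H^*\mathrm{End}(\widehat S).\tag{3}$$
For $k=l$, this says that $H^*\mathrm{End}(\widehat{S^k})=\mathrm{Jac}_k$. The same equality holds for unbounded $k$, since both sides then vanish by (F1).

## 3. Proof of Theorem A

Let $\mathcal K$ be $\mathcal S$, or be $\mathcal U$ when $m>d$. In both cases $\mathrm{End}_{\mathcal K}(1_k)\to\mathrm{Jac}_k$ is onto. For $\mathcal U$, this holds because some alphabet $X_i$ is empty, so the bubbles generate $S^k$ by (F2).

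Set $\mathrm{Jac}_k=0$ for weights that are not compositions. Let $\overline{\mathcal K}$ be the quotient of $\mathcal K$ by the 2-ideal generated by the kernels of all the maps $\mathrm{End}_{\mathcal K}(1_k)\to\mathrm{Jac}_k$.

Write $\mathrm{Ext}^*$ for morphisms of both parities in the singularity category. Since tensor functors act on singularity categories, we obtain maps
$$\mathrm{Hom}_{\overline{\mathcal K}}(C,C')\longrightarrow\mathrm{Ext}^*(C,C').\tag{4}$$
We must show that they are bijective.

Call a 1-morphism $Z:k\to k$ *good* if (4) is bijective for the pair $(1_k,Z)$. Identities are good by (3). Goodness is unaffected by shifts, and a direct sum is good if and only if its summands are.

The units and counits in $\mathcal K$ induce adjunctions on singularity categories that are compatible with (4). This has two consequences, where $C^\vee$ denotes the biadjoint of $C$.

- Since $\mathrm{Hom}(C,C')\cong\mathrm{Hom}(1,C^\vee C')$, it suffices to prove that every word $Z:k\to k$ in the $E_i,F_i$ is good.
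- Since $\mathrm{Hom}(1,CC')\cong\mathrm{Hom}(C^\vee,C')\cong\mathrm{Hom}(1,C'C)$, goodness is invariant under cyclic rotation of a word.

We induct on the length $n>0$ of $Z$. Interchanging adjacent letters $E_i,F_j$ changes a word only by direct summands that are shifts of shorter words. By induction, this does not affect goodness.

We may thus assume $Z=F_{\mathbf j}E_{\mathbf i}1_k$, where both subwords are nonempty. Rotation replaces $Z$ by $E_{\mathbf i}F_{\mathbf j}1_{k'}$. This word has length $n$, and $k'-k$ is a nonzero sum of positive roots.

There are finitely many compositions, so repeating the procedure eventually reaches a weight that is not one. There both sides of (4) vanish. Hence $Z$ is good. ∎

## 4. Proof of Theorem B

Let $U_k\in\mathcal W(k)$ correspond to the free module under the Mackaay–Yonezawa equivalence. Then $H^*\mathrm{End}(U_k)\cong R_\Lambda(k)$, and this cohomology is even by Theorem A.

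Define $R_\Lambda^\infty(k)$ by homotopy transfer from $\mathrm{End}(U_k)$, using a homogeneous contraction. The product $\mu_n$ involves $n-2$ contracting homotopies, each odd and of internal degree $-(N+1)$. This gives the assertions about parity and degree.

Let $S$ be the staircase for $(k,l_0)$. The Koszul complex on $y_1,\dots,y_d$ resolves the residue field $\mathbb C$ by finite sums of copies of $S$. Hence $\widehat{\mathbb C}$ lies in the triangulated subcategory generated by $\widehat S$.

The object $\widehat S$ is a summand of a sum of shifts of $U_k$. By (F3), $U_k$ therefore split-generates $\mathrm{MF}(k,l_0)$. Dg Morita theory shows that $\mathrm{Hom}(U_k,-)$ gives the equivalence in part 1. Part 2 follows from (F3) and Morita invariance.

The dg functors $E_i,F_i$ act on $\bigoplus_kHH_*(\mathrm{MF}(k,l_0))$. The induced maps are additive in the functor and ignore internal shifts, so by (F2) they define an $\mathfrak{sl}_m$-action. By (F3), the weight-$k$ space has dimension
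$$\dim(\mathrm{Jac}_k\otimes\mathrm{Jac}_{l_0})=\prod_i\binom N{k_i}.$$
This is the character of $\bigwedge^d(\mathbb C^m\otimes\mathbb C^N)$. Finite-dimensional $\mathfrak{sl}_m$-modules are determined by their characters, so part 3 follows. ∎

## 5. Obstruction classes and the dominance order

All dg categories in this section have even cohomology. The first lemma is standard.

**Lemma 1.** *Suppose a minimal model of $\mathcal A$ has $\mu_3=\dots=\mu_{n-1}=0$. Then $\operatorname{ord}\mathcal A=n$ if and only if $[\mu_n]\neq0$ in $HH^n(H^*\mathcal A)$.*

*Proof.* If $\mu_n$ is a coboundary, a change of $A_\infty$-coordinates of arity $n-1$ removes it.

Conversely, let $g$ be an isomorphism to a minimal model with $\mu'_3=\dots=\mu'_n=0$. We may assume $g_1=\mathrm{id}$. Suppose the first nonzero higher component $g_p$ has $p\le n-2$. The equation of arity $p+1$ gives $\delta g_p=0$, so the coderivation defined by $g_p$ commutes with that of $\mu_2$. Composing $g$ with $\exp(-g_p)$, and transporting $\mu'$, removes $g_p$ and preserves $\mu'_3=\dots=\mu'_n=0$.

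We may therefore assume $g_2=\dots=g_{n-2}=0$. The equation of arity $n$ then reads $\mu_n=\pm\delta g_{n-1}$. ∎

Passing to a full subcategory cannot decrease the order. If every object is a homotopy summand of a sum of shifts of $U$, then
$$\operatorname{ord}\mathcal A=\operatorname{ord}\mathrm{End}(U),\tag{5}$$
by Lemma 1 and Morita invariance of Hochschild cohomology. In particular, $\operatorname{ord}\mathcal W(k)=\operatorname{ord}R^\infty_\Lambda(k)$. By parity, this order is at least $4$.

Call a dg functor $\Phi$ *separable* if the maps $H^*\mathrm{Hom}(M,M')\to H^*\mathrm{Hom}(\Phi M,\Phi M')$ have retractions natural in $M$ and $M'$.

**Lemma 2.** *If $\Phi:\mathcal A\to\mathcal A'$ is separable and $\operatorname{ord}\mathcal A=4$, then $\operatorname{ord}\mathcal A'=4$.*

*Proof.* Otherwise, choose a minimal model of $\mathcal A'$ with $\mu'_4=0$. The induced $A_\infty$-functor $\varphi$ between minimal models has $\varphi_2=0$ by parity. Its equation of arity four is $\varphi_1\mu_4=\pm\delta\varphi_3$. Applying the retraction shows that $\mu_4$ is a coboundary, contradicting Lemma 1. ∎

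**Lemma 3.** *If $1\le j\le a-b$, the rung functor*
$$\mathcal W(\dots,a,b,\dots)\to\mathcal W(\dots,a-j,b+j,\dots)$$
*is separable. So is its mirror image.*

*Proof.* Let $R$ and $R'$ be the rings of the source and target compositions, and let $C=S^{(\dots,a-j,j,b,\dots)}$. Denote the displayed alphabets of sizes $j$ and $b$ by $X$ and $Y$.

The extensions $R\subset C\supset R'$ are Frobenius, with the usual Demazure traces $\mathrm{tr}$ and $\mathrm{tr}'$. Choose dual bases $u_s,u_s^\vee$ of $C$ over $R'$. The element $\sum_s u_s\otimes u_s^\vee\in C\otimes_{R'}C$ commutes with $C$, and
$$\sum_su_su_s^\vee=\pm\Delta,\qquad\Delta=\prod_{x\in X,\,y\in Y}(x-y).$$

Put $g=e_j(X)^{a-b-j}$. For a morphism $\psi:C\otimes_RM\to C\otimes_RM'$ in the target, define
$$\rho(\psi)(\xi)=\sum_s(\mathrm{tr}\otimes1)\big(g\,u_s\,\psi(u_s^\vee\otimes\xi)\big).$$
This is $R$-linear by the commutation property. The operation $\rho$ commutes with composition on either side by maps $1\otimes h$. It is therefore natural and commutes with the differentials.

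We have $\rho(1\otimes h)=\pm\mathrm{tr}(g\Delta)h$. The polynomial degree of $g\Delta$ is $j(a-j)$, which is the amount by which $\mathrm{tr}$ lowers polynomial degree. So $\mathrm{tr}(g\Delta)$ is a constant. Setting $Y=0$ shows that it equals $\mathrm{tr}(e_j(X)^{a-j})=\pm1$, since $e_j^{a-j}$ is the point class of $\mathrm{Gr}(j,a)$. Thus $\pm\rho$ is the required retraction. ∎

Taking $j=a-b$ transposes two adjacent entries. Taking $j=1$ moves a unit from a larger entry to a smaller one. These moves generate the dominance order, so we obtain the following.

**Corollary 4.** *Suppose $k'$ is bounded and dominates $k$ after both are sorted. If $\operatorname{ord}\mathcal W(k')=4$, then $\operatorname{ord}\mathcal W(k)=4$.*

## 6. The first higher product of a Koszul factorization

Keep the notation of (1)–(3), and put $W^{(j)}(\chi)=\sum_{|\alpha|=j}W_\alpha\chi^\alpha$.

**Proposition 5.** *Let $j\ge2$, and suppose $W^{(i)}=0$ for $1<i<j$. Suppose there are a commutative $A$-algebra $B$ and a vector $v\in B^d$ such that*
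$$\sum_iv_i\frac{\partial f_i}{\partial y_s}=0\quad\text{for all }s,\qquad W^{(j)}(v)\ne0.\tag{6}$$
*Then $\operatorname{ord}\mathrm{End}(\widehat S)=2j$.*

The proof uses the universal system of higher homotopies [Ei], which is a cobar construction as in [Tu]. Condition (6) is suggested by the description of the Hochschild cohomology of complete intersections in [BR].

*Proof.* **Step 1: a free model.** Let $\Omega$ be the free associative $S$-algebra on odd generators $t_\alpha$, for $0\ne\alpha\in\mathbb N^d$, with $S$ central and
$$\partial t_\alpha=-W_\alpha-\sum_{\beta+\gamma=\alpha}t_\beta t_\gamma .$$
By (2), $\tau=D_\zeta-D_0$ satisfies $[D_0,\tau]+\tau^2=-W(\zeta)$. Sending $t_\alpha$ to the coefficient of $\zeta^\alpha$ in $\tau$ therefore defines a dg algebra map $\Omega\to\mathrm{End}(\widehat S)$.

Give $t_\alpha$ the auxiliary degree $2|\alpha|-1$, and give $S$ auxiliary degree zero. Write $\partial=\partial_0+\partial'$, where $\partial't_\alpha=-W_\alpha$ for $|\alpha|\ge j$ and $\partial't_\alpha=0$ otherwise. Then $\partial_0$ is a differential lowering auxiliary degree by one, and $\partial'$ lowers it by at least $2j-1$.

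Map $(\Omega,\partial_0)$ onto the Koszul complex of $f_1,\dots,f_d$ by killing the $t_\alpha$ with $|\alpha|>1$. This map is a quasi-isomorphism. To see this, filter by giving $t_\alpha$ weight $|\alpha|$. The associated graded map is the standard cobar resolution of the exterior algebra over $S$. Hence $(\Omega,\partial_0)$ has homology $A$, concentrated in auxiliary degree zero.

If the top component of a $\partial$-cycle has positive degree, it is a $\partial_0$-boundary, and subtracting a $\partial$-boundary removes it. So $H(\Omega,\partial)$ is a quotient of $A$. By (3), $\Omega\to\mathrm{End}(\widehat S)$ is a quasi-isomorphism.

**Step 2: the minimal model.** Choose a linear section $\varphi_1=\sigma:A\to S$. By acyclicity, there are maps $\varphi_n:A^{\otimes n}\to\Omega$ with values in auxiliary degree $n-1$ that satisfy the $A_\infty$-morphism equations
$$\partial_0\varphi_n(a_1,\dots,a_n)=\sum_{i=1}^{n-1}(-1)^{i-1}\Big(\varphi_{n-1}(\dots,a_ia_{i+1},\dots)-\varphi_i(a_1,\dots,a_i)\,\varphi_{n-i}(a_{i+1},\dots,a_n)\Big).\tag{7}$$

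Let $c_\alpha:A^{\otimes2|\alpha|}\to A$ be the coefficient of $t_\alpha$ in $\varphi_{2|\alpha|}$, reduced modulo $I=(f_1,\dots,f_d)$. Write $c_i$ when $\alpha$ is the $i$-th unit vector. For $n=2$, equation (7) gives
$$\sigma(a)\sigma(a')\equiv\sigma(aa')+\sum_ic_i(a,a')f_i\pmod{I^2}.\tag{8}$$
Since $I/I^2$ is free over $A$ on the $f_i$, each $c_i$ is a symmetric Hochschild 2-cocycle.

Now let $\alpha=\beta+\gamma$ and $n=2|\alpha|$. Comparing coefficients of $t_\beta t_\gamma$ in (7) modulo $I$ gives
$$c_\alpha=\delta e-c_\beta\cup c_\gamma,$$
where $e$ is the coefficient of $t_\beta t_\gamma$ in $\varphi_{n-1}$. Consequently
$$[c_\alpha]=(-1)^{|\alpha|-1}\prod_i[c_i]^{\alpha_i}\quad\text{in }HH^*(A).$$

For degree reasons, $\partial'\varphi_n=0$ when $n<2j$. The inductive construction of a minimal model of $(\Omega,\partial)$ can therefore begin with $\varphi_1,\dots,\varphi_{2j-1}$ and $\mu_3=\dots=\mu_{2j-1}=0$.

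Up to sign, the next product is the cohomology class of the right side of (7) for $n=2j$. That expression equals $\partial\varphi_{2j}-\partial'\varphi_{2j}$, whose class is $\sum_{|\alpha|=j}W_\alpha c_\alpha$. Thus
$$[\mu_{2j}]=\pm W^{(j)}([c_1],\dots,[c_d]).\tag{9}$$

**Step 3: a cycle detecting this class.** Hochschild cochains pair with chains in $C_p(A,B)=B\otimes A^{\otimes p}$, with values in $B$. Coboundaries vanish on cycles.

We have $HH_1(S,B)=B\otimes_S\Omega^1_S$, where $\Omega^1_S$ is the module of Kähler differentials. The first condition in (6) therefore says that $\sum_i v_i\otimes f_i$ is the boundary of some $\tilde\xi\in C_2(S,B)$. Its image $\xi\in C_2(A,B)$ is a cycle.

Define $\lambda_i:S\to A$ by $p-\sigma(\bar p)\equiv\sum_i\lambda_i(p)f_i\pmod{I^2}$. By (8), the pullback of $c_i$ to $S$ is $-\delta\lambda_i$. Also $\lambda_i(f_s)=\delta_{is}$. Hence $\langle c_i,\xi\rangle=-v_i$.

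Since $A$ and $B$ are commutative, the shuffle power $\xi^{\times j}$ is a cycle. Evaluating $c_i$ on the first two tensor factors is a derivation of the shuffle product. Indeed, the terms in which those two factors come from different chains cancel in pairs, because $c_i$ is symmetric. Therefore
$$\langle c_{i_1}\cup\dots\cup c_{i_j},\xi^{\times j}\rangle=(-1)^jj!\,v_{i_1}\cdots v_{i_j}.$$
By (9), $\langle\mu_{2j},\xi^{\times j}\rangle=\pm j!\,W^{(j)}(v)\ne0$. Lemma 1 finishes the proof. ∎

For $j=2$ the criterion can be stated without coordinates. Let $L=\operatorname{Spec}S\subset\operatorname{Spec}P$.

**Corollary 6.** *Suppose a $B$-valued point of $L$ is critical for $W$. Suppose a tangent vector $v$ to $\operatorname{Spec}P$ at that point satisfies*
$$\operatorname{Hess}W(v,TL)=0,\qquad\operatorname{Hess}W(v,v)\ne0.$$
*Then $\operatorname{ord}\mathrm{End}(\widehat S)=4$.*

*Proof.* At a critical point the Hessian is independent of coordinates. It vanishes on $TL\times TL$, because $W|_L=0$. We may therefore replace $v$ by its component in the $\chi$-directions, and the hypotheses become (6). ∎

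## 7. Proof of Theorem C

Zero entries of $k$ are omitted from the notation. Represent an alphabet of size $a$ by the monic polynomial $Q(z)=\prod(z-x)$, whose coefficients are coordinates. Tangent vectors are then polynomials of degree less than $a$.

Let $\operatorname{Res}$ denote the coefficient of $z^{-1}$ in the expansion at infinity. Then
$$w(Q)=-\operatorname{Res}\,z^N\log(Q/z^a),\qquad D^jw_Q(V_1,\dots,V_j)=(-1)^j(j-1)!\operatorname{Res}\frac{z^NV_1\cdots V_j}{Q^j}.\tag{10}$$
In particular, $Q$ is critical whenever $Q\mid z^N$. We call the polynomials belonging to $k$ *top* polynomials and those belonging to $l_0$ *bottom* polynomials.

### 7.1. The case $r(k)\ge3$ and $N\ge3$

Suppose $k$ has $\ell-1$ entries equal to $N$. Its other nonzero entries form a partition of $N$ with at least three parts, so $k$ is dominated by $(N^{\ell-1},N-2,1,1)$.

Otherwise $k$ has at most $\ell-2$ entries equal to $N$, and it is dominated by $(N^{\ell-2},N-1,N-1,2)$.

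By Corollary 4, it suffices to treat one ordering of each of these two partitions. We apply Corollary 6 to their staircases, with $B=\mathbb C[x]/(x^{N-2})$. Expanding $z^N$ in powers of $z-x$ gives
$$(z-x)^3\mid z^N\ \text{ in }B[z],\qquad\operatorname{Res}\frac{z^N}{(z-x)^4}=\binom N3x^{N-3}\ne0.\tag{11}$$
On the initial $N$-coloured through strands, take every polynomial to be $z^N$ and every component of $v$ to be zero.

**The weight $(N^{\ell-1},1,1,N-2)$.** Here $L$ is given by $T=Q_1Q_2Q_3$, where $T$ is the last bottom polynomial. Take the critical point
$$Q_1=Q_2=z-x,\qquad Q_3=z^N/(z-x)^2,\qquad T=z^N.$$
Let $v$ have $T$-component $Q_3$ and all other components zero.

The $T$-component of a vector tangent to $L$ has the form $\sum_iV_iz^N/Q_i$. By (10), the Hessian pairing of such a vector with $v$ is $-\sum_i\operatorname{Res}(Q_3V_i/Q_i)$. This vanishes, because every $Q_i$ divides $Q_3$ by (11). Also
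$$\operatorname{Hess}W(v,v)=-\operatorname{Res}\frac{Q_3^2}{z^N}=-\operatorname{Res}\frac{z^N}{(z-x)^4}\ne0.$$

**The weight $(N^{\ell-2},N-1,2,N-1)$.** Here $L$ is parametrized by
$$T_1=Q_1(z-x'),\qquad Q_2=(z-x')(z-x''),\qquad T_2=(z-x'')Q_3.$$
Take the critical point $x'=x''=x$ and $Q_1=Q_3=z^N/(z-x)$. Let $v$ have $Q_2$-component $1$ and all other components zero.

The $Q_2$-component of a vector tangent to $L$ lies in $B\cdot(z-x)$. Its pairing with $v$ is thus a multiple of $\operatorname{Res}\,z^N/(z-x)^3=0$. Also $\operatorname{Hess}W(v,v)=\operatorname{Res}\,z^N/(z-x)^4\ne0$.

In both cases the endomorphism algebra of the staircase has order $4$. Hence so does the web category.

### 7.2. The case $r(k)\ge3$ and $N=2$

By Corollary 4, we may take $k=(2^{\ell-2},1,1,1,1)$. Rename the last four variables $x_1,\dots,x_4$. Put $R=S^k$, and let $u$ be the stabilized staircase. By (3),
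$$H^*\mathrm{End}(u)=\mathbb C[x_2,x_3]/(x_2^2,x_3^2).\tag{12}$$

Let $s$ interchange $x_2$ and $x_3$. Put
$$C=R\otimes_{R^s}R=R[t]/\big((t-x_2)(t-x_3)\big),$$
where $t=x_2\otimes1$ and the coefficient ring acts on the right. There is an exact sequence of bimodules
$$0\to R\xrightarrow{\ t-x_3\ }C\xrightarrow{\ t-x_2\ }C\xrightarrow{\ t\mapsto x_2\ }R\to0.$$
It splices the two sequences underlying the virtual crossing of [KR]. Tensoring with $u$ gives an exact sequence of matrix factorizations
$$0\to u\xrightarrow{\alpha}Cu\xrightarrow{\beta}Cu\xrightarrow{\gamma}u\to0.$$
The corresponding twisted complex is contractible.

Suppose $[\mu_4]=0$. Then the full subcategory on $u$ and $Cu$ has an $A_\infty$-quasi-isomorphism $\psi$ to a minimal model with $\mu_3=\mu_4=0$. Since $\mu_4$ is homogeneous, $\psi$ can be chosen homogeneous, with $\psi_n$ of internal degree $-3(n-1)$.

Apply $\psi$ to the twisted complex. The components coming from $\psi_2$ vanish by parity. The component $\psi_3(\gamma,\beta,\alpha)$ has degree $0+2+2-6<0$, so it vanishes by (12).

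The complex of morphisms from $u$ to the image is therefore the ordinary complex
$$H^*\mathrm{Hom}(u,u)\to H^*\mathrm{Hom}(u,Cu)\to H^*\mathrm{Hom}(u,Cu)\to H^*\mathrm{Hom}(u,u).$$
This complex must be acyclic. Hence $[\gamma]$ has a right inverse, and $u$ is a homotopy summand of $Cu$.

For $N=2$, the element $x_2+x_3$ lies in the Jacobian ideal of $w\in R^s$. It acts null-homotopically on the restriction of $u$ to $R^s$, and therefore on $Cu$ and on its summand $u$. This contradicts (12). So $\operatorname{ord}\mathcal W(k)=4$.

### 7.3. The cases $r(k)=0$ and $r(k)=2$

By (F4), $\mathcal W(k)$ has a single indecomposable object up to shift. By (5), its order equals that of $\mathrm{End}(\widehat S)$, where $S$ is the staircase.

If $r(k)=0$, then $H^*\mathrm{End}(\widehat S)=\mathbb C$ by (3). The unit map is then a quasi-isomorphism, and $\mathcal W(k)$ is formal.

Let $r(k)=2$. We first find coordinates in which $W^{(2)}=0$.

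**A change of coordinates.** Let $G$ and $T$ be monic of degrees $b$ and $N$, where $1\le b\le N$. Divide with remainder:
$$T=GG'+\rho,\qquad\rho=\sum_{i<b}\rho_iz^i.$$
The coefficients of $(G,G',\rho)$ are coordinates on the space of pairs $(G,T)$. By (10),
$$w(T)-w(G)-w(G')=-\operatorname{Res}\,z^N\log\Big(1+\frac\rho{GG'}\Big)=\sum_{i<b}\rho_i\pi_i,\tag{13}$$
for some homogeneous polynomials $\pi_i$.

Modulo $\rho$ and the nonleading coefficients of $G'$, the polynomial $-\pi_i$ is $h_{i+1}$ of the roots of $G$. The functions $h_1,\dots,h_b$ generate the symmetric polynomials in those roots. By the graded Nakayama lemma, $(G',\rho,\pi)$ is also a system of polynomial coordinates.

**Application to the staircase.** Apart from $N$-coloured through strands, the staircase is a zigzag. Its two ends are the top polynomials of nontrivial colour. Call them $G_0$ and $Q$, chosen so that $a=\deg Q\le N/2$.

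Between them lie boundary polynomials $T_1,\dots,T_n$ of degree $N$, alternately bottom and top, with $n$ odd. This part of the potential is
$$w(G_0)+\sum_{i=1}^n(-1)^iw(T_i)+w(Q),$$
and $L$ is parametrized by $T_i=G_{i-1}G_i$ and $Q=G_n$.

Apply (13) successively to the pairs $(G_{i-1},T_i)$, defining $G_i$ as the quotient. Apply it with $b=N$ to each through strand. In the resulting coordinates,
$$W=w(Q)-w(G_n)+\sum\pm\rho\,\pi,\qquad L=\{Q=G_n,\ \rho=0\}.$$

Put $\bar Q=(Q+G_n)/2$ and $V=Q-G_n$. In (1), take $y=(\bar Q,\pi)$ and $\chi=(V,\rho)$. Then $W$ is odd in $\chi$, and
$$W^{(1)}=Dw_{\bar Q}(V)+\sum\pm\rho\,\pi,\qquad W^{(2)}=0,\qquad W^{(3)}=\tfrac1{24}D^3w_{\bar Q}(V,V,V).$$

**Nonvanishing of the cubic term.** We apply Proposition 5 with $j=3$. Set $\pi=0$ and let the $\rho$-components of $v$ be zero. By (10), it suffices to find $B$, a monic $\bar Q\in B[z]$ of degree $a$, and $V\in B[z]$ of degree less than $a$, such that
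$$\bar Q^2\mid z^N,\qquad\operatorname{Res}\frac{z^NV^3}{\bar Q^3}\ne0.$$

If $N+1\le3a$, take
$$B=\mathbb C,\qquad\bar Q=z^a,\qquad V=1+z+\dots+z^{a-1}.$$
The divisibility holds because $2a\le N$. The residue is the coefficient of $z^{3a-N-1}$ in $V^3$, which is positive because $0\le3a-N-1\le3a-3$.

If $N+1>3a$, take
$$B=\mathbb C[x]/(x^{N+1-2a}),\qquad\bar Q=z^{a-1}(z-x),\qquad V=1.$$
Then $(z-x)^2$ divides $z^{N-2a+2}$ in $B[z]$, so $\bar Q^2\mid z^N$. The residue is
$$\operatorname{Res}\frac{z^{N-3a+3}}{(z-x)^3}=\binom{N-3a+3}{2}x^{N+1-3a}\neq0.$$

Thus $\operatorname{ord}\mathcal W(k)=6$. This completes the proof of Theorem C. ∎
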